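\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Decoding Latency of Coding over Disjoint Generations:\\
A Short Proof by Finite Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random linear network coding is made affordable by combining packets only
within small groups called generations, at the price of a longer wait for
the whole file. For disjoint, randomly scheduled generations, Li, Soljanin
and Spasojevi\'c expressed the first two moments of this wait as integrals,
and bounded the mean in terms of the field size. We give a short proof of
their theorem for all generation sizes, scheduling probabilities and field
sizes. The probability that $s$ packets decode a generation is a polynomial
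in $q^{-s}$. Once these polynomials are multiplied out, each moment formula
says that a geometric series equals an exponential integral. No coupon
collection theorem or Poisson process is needed. The same expansion gives
the exact probability of decoding failure. We also supply a step missing
from the original proof of the upper bound over the binary field.
\end{abstract}

\section{Introduction}

\subsection{Motivation: Waiting for the Slowest Generation}

Decoding random linear combinations of all the packets of a large file is
expensive. Practical schemes therefore split the file into generations and
code within each one separately \cite{chou}. If the source picks a
generation at random for every transmission \cite{chunked}, it needs no
feedback about which ones are complete. The receiver, however, keeps getting
useless packets from finished generations while it waits for the slowest.

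Li, Soljanin and Spasojevi\'c \cite{lss} quantified this loss at finite
lengths. Their central result on the number of packets needed for decoding,
\cite[Theorem~8]{lss}, gives the mean, the second moment, and an upper bound
on the mean. Two sources of randomness enter: the schedule, and linear
dependence among coding vectors. One might expect the second to complicate
the analysis. Our goal is to show that it makes a simpler proof possible,
because it replaces a sharp threshold on the number of packets by a finite
sum of exponentials.

\subsection{Related Work}

The proof in \cite{lss} passes through coupon collection with fixed quotas.
It obtains a generating function by the symbolic method of Newman and Shepp
\cite{ns} (see also \cite{fgt,bh}), differentiates it, and averages the
resulting moments over the quotas. The upper bound uses a further estimate,
proved by rearranging a double series.

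The shortest earlier route known to us is to adapt the Poisson embedding of
Holst \cite{holst}, a recent account of which is in \cite[Section~2]{long}.
There one attaches the packets to a Poisson process and splits it into
independent processes. One then identifies the completion time as a gamma
variable conditionally on the number of packets, and transfers moments back
to discrete time. This gives the second \emph{rising} moment, from which the
expression in \cite{lss} follows by an integration by parts. The embedding
says nothing about the upper bound.

Our argument is modeled on the inclusion--exclusion formula for collecting a
single copy of each coupon \cite{schelling,fgt}. Writing a probability of
generation as a finite sum of powers goes back to Hall \cite{hall}, and
Lucchini \cite{lucchini} summed the resulting geometric series to find the
waiting time for generating a finite group. Finite moment formulas for fixed
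quotas are derived \emph{from} the Poisson embedding in \cite{long}. These
ideas are not ours. Our observation is that the finite expansion alone
proves the moment formulas of \cite{lss}, so that the coupon collection
stage can be dropped.

\subsection{Organization and Main Contribution}

Section~\ref{sec:model} describes the model. Section~\ref{sec:rank} states
the one fact we need about a single generation (Claim~\ref{clm:rank}).
Section~\ref{sec:disjoint} states the theorem of \cite{lss}
(Theorem~\ref{thm:main}) and gives the exact probability of decoding failure
(Corollary~\ref{cor:failure}). Section~\ref{sec:coupon}, which is
independent of the rest, recalls a classical shortcut to the coupon
collection formulas that our proof bypasses.

The whole proof is in Appendices~\ref{app:rank} and~\ref{app:main}, and it
cites no outside result. The moment formulas are reduced to
\[
\sum_{t\ge0}\theta^t=\int_0^\infty e^{-(1-\theta)x}\,dx,
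\qquad
\sum_{t\ge0}t\,\theta^t=\int_0^\infty x\,\theta e^{-(1-\theta)x}\,dx
\qquad(0<\theta<1).
\]
In contrast to the two earlier routes, the proof has no continuous-time
process, no comparison of multinomial and Poisson laws, and no exchange of
an infinite series with an integral. The second moment appears directly in
its published form, and finiteness of the moments is automatic. The saving
comes from using the particular law of the rank of a random matrix, whereas
the earlier methods apply to arbitrary quotas.

\section{Coding over Generations: The Model}\label{sec:model}

\subsection{Generations and Encoding}

A file is partitioned into generations $G_1,\dots,G_n$ of
$g_1,\dots,g_n\ge1$ packets over $GF(q)$. Each transmission independently
selects $G_i$ with probability $\rho_i>0$, where $\sum_i\rho_i=1$. (A
generation with $\rho_i=0$ would never be decoded.) It carries the linear
combination of the packets of $G_i$ specified by a uniformly random coding
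vector in $GF(q)^{g_i}$. We may suppose that each generation has its own
infinite list of such vectors, which it uses in order. All the vectors are
independent of one another and of the schedule.

\subsection{Decoding Latency}

Let $M_i$ be the length of the shortest initial part of the $i$th list that
spans $GF(q)^{g_i}$, and put $P_i(s)=\Prob[M_i\le s]$. Let
$\mathbf N(t)=(N_1(t),\dots,N_n(t))$ count the packets from each generation
among the first $t$. The \emph{decoding latency} $W$ is the first $t$ at
which $N_i(t)\ge M_i$ for all $i$. Conditioning on the schedule gives
\begin{equation}\label{eq:cdf}
\Prob[W\le t]=E\Big[\prod_{i=1}^nP_i(N_i(t))\Big].
\end{equation}

\section{Decoding a Single Generation}\label{sec:rank}

As in \cite{lss}, define
\[
\alpha_{q,g}=-\sum_{k=0}^{g-1}\ln(1-q^{k-g}).
\]
The first part of the following Claim~\ref{clm:rank} is the standard count
of full-rank matrices. The second is used only for the upper bound.

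\begin{claim}\label{clm:rank}
Let $P(s)$ be the probability that $s$ independent uniform vectors span
$GF(q)^g$. For every integer $s\ge0$,
\begin{equation}\label{eq:rank}
P(s)=\prod_{k=0}^{g-1}(1-q^{k-s}).
\end{equation}
For $s\ge g$,
\begin{equation}\label{eq:twosided}
\big|1-\alpha_{q,g}\,q^{g-s}\big|<P(s).
\end{equation}
\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:rank}.
\end{IEEEproof}

Note that \eqref{eq:rank} includes the range $s<g$. Thus $P(s)$ is given by
one polynomial in $q^{-s}$ for all $s\ge0$.

\section{Latency of Disjoint Generations}\label{sec:disjoint}

\subsection{The First Two Moments and the Upper Bound}

Let $S_m(y)=\sum_{j=0}^{m-1}y^j/j!$, with $S_0=0$. For $x>0$, put
\begin{align*}
F_i(x)&=1-e^{-\rho_ix}E[S_{M_i}(\rho_ix)],\\
F_i^+(x)&=1-e^{-\rho_ix}E[S_{M_i-1}(\rho_ix)],\\
B_i(x)&=1-e^{-\rho_ix}\Big(S_{g_i}(\rho_ix)
 +\alpha_{q,g_i}q^{g_i}\big(e^{\rho_ix/q}-S_{g_i}(\rho_ix/q)\big)\Big).
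\end{align*}

\begin{theorem}[{\cite[Theorem~8]{lss}}]\label{thm:main}
The decoding latency satisfies
\begin{align}
E[W]&=\int_0^\infty\Big(1-\prod_{i=1}^nF_i(x)\Big)dx\label{eq:mean}\\
&<\int_0^\infty\Big(1-\prod_{i=1}^nB_i(x)\Big)dx,\label{eq:upper}\\
E[W^2]&=2\int_0^\infty x\Big(1-\sum_{i=1}^n\rho_iF_i^+(x)
 \prod_{j\ne i}F_j(x)\Big)dx
 +\int_0^\infty\Big(1-\prod_{i=1}^nF_i(x)\Big)dx.\label{eq:second}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

In \cite{lss}, the product $F_i^+\prod_{j\ne i}F_j$ is written as
$(F_i^+/F_i)\prod_jF_j$. The two agree because $F_i(x)>0$ for $x>0$.

\begin{remark}
The proof of \eqref{eq:upper} in \cite{lss} establishes $B_i<F_i$ and then
multiplies these inequalities. That step needs justification when the $B_i$
can be negative, and they can. For $q=2$ and $g_i\ge3$ we have
$\alpha_{2,g_i}\ge\ln(64/21)>1$, while
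$B_i(x)\sim(1-\alpha_{2,g_i})(\rho_ix)^{g_i}/g_i!$ as $x\to0$. The absolute
value in \eqref{eq:twosided} takes care of this case, so the bound holds as
published.
\end{remark}

\subsection{Exact Probability of Decoding Failure}

An asymptotic lower bound on the failure probability is given in
\cite[Theorem~9]{lss}. Our proof of Theorem~\ref{thm:main} finds the exact
value along the way.

\begin{corollary}\label{cor:failure}
Let $\gamma_{i,k}$ be the coefficient of $u^k$ in
$\prod_{j=0}^{g_i-1}(1-q^ju)$. For every integer $t\ge0$,
\[
\Prob[W>t]=1-\sum_{k_1=0}^{g_1}\cdots\sum_{k_n=0}^{g_n}
\Big(\prod_{i=1}^n\gamma_{i,k_i}\Big)
\Big(\sum_{i=1}^n\rho_iq^{-k_i}\Big)^t.
\]
\end{corollary}
\begin{IEEEproof}
This is \eqref{eq:A} of Appendix~\ref{app:main}, with $a_i=q^{-k_i}$ and
$c_{\mathbf a}=-\prod_i\gamma_{i,k_i}$.
\end{IEEEproof}

For example, take $q=2$ and two equally likely generations of size one. Then
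$\Prob[W>t]=2(3/4)^t-(1/2)^t$, so $E[W]=6$ and $E[W^2]=50$. As a check, $W$
is here a sum of independent geometric variables with success probabilities
$1/2$ and $1/4$. For large $n$ the sum has many terms of both signs, and the
integrals remain the better way to compute the moments.

\section{Collecting Fixed Numbers of Coupons}\label{sec:coupon}

Theorems~2 and~4 of \cite{lss} are not needed for Theorem~\ref{thm:main}.
For completeness, we recall how both follow from one classical computation
in the style of \cite{ns,fgt}, for which we claim no novelty.

Let $D$ be a set of count vectors that is closed under increasing a
coordinate, and let $T$ be the first $t$ with $\mathbf N(t)\in D$. For a
count vector $\mathbf s$ with sum $t$, the multinomial formula and
$t!=\int_0^\infty x^te^{-x}dx$ give
\[
z^t\,\Prob[\mathbf N(t)=\mathbf s]
=\int_0^\infty e^{-x}\prod_i\frac{(\rho_ixz)^{s_i}}{s_i!}\,dx.
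\]
Summing over $\mathbf s\notin D$ yields
\[
\sum_{t\ge0}\Prob[T>t]z^t=\int_0^\infty e^{-x}\Big(e^{xz}
-\sum_{\mathbf s\in D}\prod_i\frac{(\rho_ixz)^{s_i}}{s_i!}\Big)dx.
\]
The exchange is justified by positivity for $0\le z\le1$, and then by
absolute convergence for $|z|\le1$ when $E[T]<\infty$.

If $D$ requires $s_i\ge m_i$ for all $i$, the sum over $D$ is
$\prod_i(e^{\rho_ixz}-S_{m_i}(\rho_ixz))$. This is \cite[Theorem~2]{lss}.

Next let $\rho_i=1/n$, and let $D$ require at least $k_j$ coordinates to
reach $m_j$ for $j=1,\dots,A$, where
$\infty=m_0>m_1>\dots>m_{A+1}=0$ and $S_\infty=\exp$. Group the vectors by
the numbers $i_j$ of coordinates that reach $m_j$, so that $i_0=0$,
$i_{A+1}=n$, and $k_j\le i_j\le i_{j+1}$ for $1\le j\le A$. Exactly
$i_{j+1}-i_j$ coordinates lie in $[m_{j+1},m_j)$, so the group contributes
\[
\prod_{j=0}^A\binom{i_{j+1}}{i_j}
\big[S_{m_j}(xz/n)-S_{m_{j+1}}(xz/n)\big]^{i_{j+1}-i_j}.
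\]
Substituting $nx$ for $x$ gives \cite[Theorem~4]{lss}.

\appendices

\section{Proof of Claim~\ref{clm:rank}}\label{app:rank}

Take the vectors as the columns of a $g\times s$ matrix. They span
$GF(q)^g$ exactly when each row lies outside the span of the rows above it.
This gives \eqref{eq:rank} for $s\ge g$. For $s<g$ both sides vanish, the
right side because of its factor $k=s$.

Let $s\ge g$ and $\alpha=\alpha_{q,g}$. We use
$\prod_k(1-u_k)\ge1-\sum_ku_k$, valid for $u_k\in[0,1]$, twice. First, since
$u<-\ln(1-u)$ for $0<u<1$,
\[
P(s)\ge1-q^{g-s}\sum_{k=0}^{g-1}q^{k-g}>1-\alpha q^{g-s}.
\]
Second,
\[
P(s)\ge P(g)\ge\prod_{j\ge1}(1-2^{-j})
\ge\frac12\cdot\frac34\Big(1-\sum_{j\ge3}2^{-j}\Big)=\frac9{32}.
\]
Hence $\alpha=-\ln P(g)\le\ln(32/9)<1.27$, and
$\alpha q^{g-s}-1<0.27<9/32\le P(s)$. This proves \eqref{eq:twosided}.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $x>0$, and let $\mathbf Z=(Z_1,\dots,Z_n)$ consist of independent
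Poisson variables with means $\rho_ix$, independent of the $M_i$. Since
$e^{-\rho_ix}S_m(\rho_ix)=\Prob[Z_i<m]$, the definitions of $F_i$ and
$F_i^+$ read
\begin{equation}\label{eq:F}
F_i(x)=\Prob[M_i\le Z_i]=E[P_i(Z_i)],\qquad F_i^+(x)=E[P_i(Z_i+1)].
\end{equation}

\subsection*{The Moments}

Write $\mathbf a^{\mathbf s}=a_1^{s_1}\cdots a_n^{s_n}$. By \eqref{eq:rank},
$P_i(s)$ is a polynomial in $q^{-s}$ with constant term $1$. Multiplying
out, we get
\begin{equation}\label{eq:expand}
1-\prod_iP_i(s_i)=\sum_{\mathbf a}c_{\mathbf a}\,\mathbf a^{\mathbf s},
\end{equation}
a \emph{finite} sum over vectors $\mathbf a\ne(1,\dots,1)$ with
$a_i\in\{1,q^{-1},\dots,q^{-g_i}\}$. Put
$\theta_{\mathbf a}=\sum_i\rho_ia_i$, which lies in $(0,1)$.

Each transmission multiplies $\mathbf a^{\mathbf N(t)}$ by an independent
factor of mean $\theta_{\mathbf a}$, so
$E[\mathbf a^{\mathbf N(t)}]=\theta_{\mathbf a}^t$. Also
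$E[\mathbf a^{\mathbf Z}]=\prod_ie^{-\rho_ix(1-a_i)}
=e^{-(1-\theta_{\mathbf a})x}$, and adding $1$ to $Z_i$ multiplies this by
$a_i$. Now take expectations in \eqref{eq:expand} at three arguments: at
$\mathbf N(t)$, at $\mathbf Z$, and at $\mathbf Z$ with $1$ added to
coordinate $i$, averaging the last over $i$ with weights $\rho_i$. By
\eqref{eq:cdf} and \eqref{eq:F}, the results are
\begin{align}
\Prob[W>t]&=\sum_{\mathbf a}c_{\mathbf a}\,\theta_{\mathbf a}^t,
\label{eq:A}\\
1-\prod_iF_i(x)&=\sum_{\mathbf a}c_{\mathbf a}\,
 e^{-(1-\theta_{\mathbf a})x},\label{eq:B}\\
1-\sum_i\rho_iF_i^+(x)\prod_{j\ne i}F_j(x)
&=\sum_{\mathbf a}c_{\mathbf a}\,\theta_{\mathbf a}
 e^{-(1-\theta_{\mathbf a})x}.\label{eq:C}
\end{align}
Summing \eqref{eq:A} over $t\ge0$ and integrating \eqref{eq:B} over $x>0$
both give $\sum_{\mathbf a}c_{\mathbf a}/(1-\theta_{\mathbf a})$. Summing
$t$ times \eqref{eq:A} and integrating $x$ times \eqref{eq:C} both give
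$\sum_{\mathbf a}c_{\mathbf a}\theta_{\mathbf a}/(1-\theta_{\mathbf a})^2$.
Since
\[
E[W]=\sum_{t\ge0}\Prob[W>t],\qquad
E[W^2]=\sum_{t\ge0}(2t+1)\Prob[W>t],
\]
we obtain \eqref{eq:mean} and \eqref{eq:second}, with both moments finite.

\subsection*{The Upper Bound}

Expanding $e^{\rho_ix}$ and $e^{\rho_ix/q}$ in the definition of $B_i$ gives
\[
B_i(x)=\sum_{s\ge g_i}\big(1-\alpha_{q,g_i}q^{g_i-s}\big)\Prob[Z_i=s].
\]
By \eqref{eq:twosided} and \eqref{eq:F}, $|B_i(x)|<F_i(x)$. Hence
$\prod_iB_i(x)<\prod_iF_i(x)$ for every $x>0$. The integral in
\eqref{eq:mean} is finite, so the strict inequality \eqref{eq:upper}
follows.

\end{document}
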